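\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\vl}{\varepsilon_{\rm loc}}
\newcommand{\dl}{\delta_{\rm loc}}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}

\title{Sharp threshold of dynamical instability \\ for dark soliton under bounded external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak external potential gives the translational zero mode of a dark soliton a frequency $\Omega$, which is real or pure imaginary at leading order.
For exponentially decaying potentials, a non-degenerate real $\Omega$ is known to acquire an imaginary part through the emission of sound.
We treat every one-dimensional potential with $|V|\le\ve$ and small $\ve$, without any assumption of decay, smoothness or symmetry.
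We prove that for real $\Omega$ the soliton is dynamically unstable whenever $\Omega>8\ve/\pi+O(\ve^2)$, with a growth rate which is asymptotically at least $(\Omega^2/4)\sqrt{1-8\ve/\pi\Omega}$ in units of the chemical potential.
The threshold and the rate are both optimal.
They are attained by a Bragg mirror for sound, which makes the soliton dynamically stable below the threshold.
For integrable potentials the soliton is unstable at every $\Omega\neq0$.
As illustrations, we obtain the growth rates in an optical lattice and in the oscillating potential of Takahashi, Nakamura and Yamanaka.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A dark soliton in a homogeneous Bose-Einstein condensate breaks the translational symmetry spontaneously, and its Bogoliubov-de Gennes (BdG) equations have a corresponding zero mode~\cite{Dziarmaga}.
An external potential pins the soliton and moves the eigenvalue of this mode away from zero.
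If the eigenvalue leaves the real axis, the soliton is dynamically unstable.

Takahashi, Nakamura and Yamanaka~\cite{TNY} projected the BdG equations on the zero and adjoint modes.
For a potential of strength $\ve$ they found eigenvalues $\pm\Omega+O(\ve)$, where $\Omega^2$ is real and of order $\ve$, and concluded that the soliton is unstable for $\Omega^2<0$.
For $\Omega^2>0$ the mode is anomalous, that is, it has negative energy, and the stability is decided by the remainder.

The closest result on this remainder is that of Pelinovsky and Kevrekidis~\cite{PK}, reviewed in Ref.~\cite{Review}.
They considered a general nonlinearity and a small multiple of a fixed, smooth, exponentially decaying potential.
They showed that a soliton at a non-degenerate extremum of the effective potential is unstable for either sign of $\Omega^2$.
For the cubic equation their characteristic equation gives $\omega\simeq\Omega+i\Omega^2/4$.
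They left open the non-decaying case, in particular that of periodic potentials.
For a repulsive delta function of any strength, the instability was proved in Ref.~\cite{ILR}.

A potential which does not decay can send the emitted sound back to the soliton.
Simulations show that reabsorption prevents the decay of a soliton in a harmonic trap~\cite{Parker1}, and that an added lattice upsets this balance~\cite{Parker2}.
The stability therefore depends on the potential far from the soliton.

In this paper we determine how far a weak potential of arbitrary shape can suppress the instability.
First, we extend the formula of Ref.~\cite{PK} to all small bounded potentials, with an error which depends only on $\ve$ and $\Omega$.
Periodic, quasi-periodic and bounded random potentials are included.
Next, we study the region $\Omega\sim\ve$, where that formula no longer gives the growth rate.
We find the smallest possible growth rate for every ratio $\Omega/\ve$.
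It vanishes for $\Omega/\ve<8/\pi$, and there we construct dynamically stable solitons.

Some of the ideas are borrowed.
Indefinite inner products were applied to such stability problems in Refs.~\cite{PK,CP}.
The inhibition of emission by a band gap~\cite{Yablonovitch} and the optimality of Bragg structures~\cite{OW} are known in optics.
Sign type potentials and the mean value $2/\pi$ of $|\sin\theta|$ give the sharp bound on embedded eigenvalues of Schr\"odinger operators~\cite{AE,Liu}.

The plan of the paper is the following.
Section~2 contains the precise statements and the basic properties of the BdG equations.
In Sect.~3 we reduce these equations to sound waves with boundary conditions at the soliton.
The general bounds are proved in Sect.~4, and three types of potential are studied in Sect.~5.
Section~6 is a summary.

\section{Bogoliubov-de Gennes equations and soliton mode}

We set $\hbar$, the atomic mass and the chemical potential $\mu$ to unity, and absorb the repulsive coupling constant in the order parameter.
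The stationary Gross-Pitaevskii (GP) equation is
\begin{align}\label{GP}
-\tfrac12\xi''+(V+\xi^2-1)\xi=0,\qquad |V(x)|\le\ve ,
\end{align}
with a real measurable $V$.
By a dark soliton we mean any bounded real solution with exactly one zero.
We place the zero at $x=0$ and take $\xi>0$ for $x>0$.

For an eigenvalue $\omega\ne0$ with BdG amplitudes $u$ and $v$, put $p=u+v$ and $w=\omega(u-v)$.
The BdG equations become
\begin{align}\label{BdG}
L_+p=w,\qquad L_-w=\omega^2p,\qquad p,w\in H^2(\mathbb R),
\end{align}
where
\begin{align}
L_-=-\tfrac12\partial_x^2+V+\xi^2-1,\qquad L_+=L_-+2\xi^2 .
\end{align}
We write $\ip fg=\int f^*g\,dx$ and $\|f\|^2=\ip ff$.
Let $\nu$ be the lowest eigenvalue of $L_+$.
The pinning frequency is defined by
\begin{align}
\Omega^2=-\tfrac23\nu ,
\end{align}
and agrees with that of Refs.~\cite{TNY,PK} at first order, see Eq.~(\ref{first}).
We assume $\Omega\neq0$, and take $\Omega$ on the positive real or positive imaginary axis.
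We call a nontrivial solution of Eq.~(\ref{BdG}) with $\Real\omega\ge0$ and $\Imag\omega\ge0$ a \emph{soliton mode} if
\begin{align}\label{mode}
\omega^2<0\quad(\text{for }\Omega^2<0),\qquad
\ip p{L_+p}\le0\quad(\text{for }\Omega^2>0).
\end{align}

Our results are as follows.
There are absolute constants $\ve_0,C>0$ such that, for $\ve\le\ve_0$, every dark soliton with $\Omega\ne0$ has a soliton mode, and the following statements hold.

\medskip\noindent
(I) \emph{The eigenvalue of the soliton mode satisfies}
\begin{align}\label{law}
\Big|\omega-\Omega-\frac i4\Omega^2\Big|\le C\ve(|\Omega|+\ve).
\end{align}
\emph{For $\Omega^2<0$, the pure imaginary pair $\pm\omega$ are the only non-real eigenvalues.}

\medskip\noindent
(II) \emph{For $\Omega^2>0$,}
\begin{align}\label{main}
(\Imag\omega)^2\ge\frac{\Omega^4}{16}\Big(1-\frac{8\ve}{\pi\Omega}-C\Omega\Big).
\end{align}
\emph{When the right-hand side is positive, as it is for $\Omega>8\ve/\pi+O(\ve^2)$, the non-real eigenvalues are exactly the quartet $\pm\omega,\pm\omega^*$.}

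\medskip\noindent
(III) \emph{For each $c>0$ there is a family of even potentials with $|V|\le\ve$, and of dark solitons, such that as $\ve\to0$}
\begin{align}\label{sharp}
\frac\Omega\ve\to c,\qquad
\frac{\Imag\omega}{\Omega^2}\to\frac14\sqrt{\max\Big(0,\,1-\frac8{\pi c}\Big)} .
\end{align}
\emph{If $c<8/\pi$ and $\ve$ is small enough, there is no non-real eigenvalue, and every $H^1$ solution of the linearized time-dependent GP equation grows at most linearly in time.}

\medskip\noindent
(IV) \emph{If $V$ is integrable, then $\Imag\omega>0$.}

\medskip
Below, $\ve$ is always small.
The constants in $O(\cdot)$ and $\lesssim$ are absolute unless stated otherwise.

\subsection{Stationary solution}

Put $\xi_0=\tanh x$, $s=\xi_0'=\mathrm{sech}^2x$ and $\xi_\pm=\sqrt{1\pm\ve}\tanh(\sqrt{1\pm\ve}\,x)$.
Every dark soliton satisfies $\xi_-\le\xi\le\xi_+$ on $x>0$.
To see this, note that $W_\pm=\xi_\pm^2(\xi/\xi_\pm)'$ vanishes at $x=0$ and obeys
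\begin{align}
W_\pm'=2\xi\xi_\pm(V\pm\ve+\xi^2-\xi_\pm^2).
\end{align}
On a maximal interval where $\xi>\xi_+$, the function $W_+$ starts from a non-negative value and increases strictly.
Then $\xi/\xi_+$ increases, the interval is infinite, and $\xi$ is unbounded.
In the same way, $\xi<\xi_-$ at one point would force a second zero.

Thus $\xi-\xi_0=O(\ve)$.
The same bound holds for the second derivative by Eq.~(\ref{GP}), and for the first by interpolation.
The functions $\xi_-$ and $\xi_+$ are also a subsolution and a supersolution on $x>0$.
Hence there is a solution between them, and its odd extension is a dark soliton whenever $V$ is even.

We measure the perturbation near the soliton by
\begin{align}
\vl=\sup_x e^{-|x|/4}\big(|V|+|\xi-\xi_0|+|\xi'-s|\big)\lesssim\ve .
\end{align}
Then $L_\pm=L_\pm^0+Q_\pm$, with $|Q_\pm|\lesssim\min(\ve,\vl e^{|x|/4})$ and
\begin{align}
L_-^0=-\tfrac12\partial_x^2-s,\qquad L_+^0=-\tfrac12\partial_x^2+2-3s .
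\end{align}
The spectrum of $L_+^0$ is $\{0,3/2\}\cup[2,\infty)$, and $L_+^0s=0$.
So $\nu=O(\ve)$ is simple, and the rest of the spectrum of $L_+$ lies above $1$.
We normalize the real eigenfunction $\phi$ belonging to $\nu$ by $\ip s\phi=\|s\|^2=4/3$.

We also need the norms $\|f\|_{(b)}=\sup e^{b|x|}|f|$ with $b=-1/4,\,0,\,1$.
The operator $G=(2-\frac12\partial_x^2)^{-1}$ is the convolution with $\frac12e^{-2|x|}$.
For $H=L_+^0+s\ip s\cdot$, the operator $GH-1$ is compact in each of these norms.
A null vector of $GH$ would lie in $H^2$, where $H$ is positive.
So $H$ is invertible by the Fredholm alternative, and remains so after addition of a function $Q=O(\ve)$.
For bounded $f$ this gives
\begin{align}\label{Hinv}
\|f\|_{(b)}+\|f'\|_{(b)}\lesssim\|(H+Q)f\|_{(b)} .
\end{align}
Now $\frac43\nu=\ip{Q_+s}\phi$ and $(H+Q_+-\nu)(\phi-s)=(\nu-Q_+)s$.
For $r\in H^2$ orthogonal to $\phi$, we have $(H+Q_+)r=L_+r+s\ip{s-\phi}r$.
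Therefore
\begin{align}
&|\nu|+\|\phi-s\|_{(1)}+\|\phi'-s'\|_{(1)}\lesssim\vl,\label{phi}\\
&\|r\|_{(b)}+\|r'\|_{(b)}\lesssim\|L_+r\|_{(b)} .\label{rinv}
\end{align}
Integration by parts and Eq.~(\ref{GP}) give $\nu\ip\phi{\xi'}=\int V(\xi\phi)'dx$.
Since $\xi_0s=-s'/2$, it follows that
\begin{align}\label{first}
\Omega^2=\frac14\int Vs''\,dx+O(\vl^2).
\end{align}

\subsection{Existence of soliton mode}

For nonzero $f\in H^1$ with $f(0)=0$ one has $\ip f{L_-f}=\frac12\int\xi^2|(f/\xi)'|^2dx>0$.
Also $L_+$ is positive on $\phi^\perp$.
Thus
\begin{align}\label{index}
\text{neither }L_+\text{ nor }L_-\text{ is non-positive on a two-dimensional subspace.}
\end{align}
The operator $L_-$ has no kernel in $L^2$, because a null vector would have zero Wronskian with $\xi\notin L^2$.
By perturbation of $L_-^0$, it has an eigenvalue $-\lambda_0=-1/2+O(\ve)$, with a normalized eigenfunction $g$ within $O(\ve)$ of $2^{-1/2}\mathrm{sech}\,x$ in $L^2$.

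Equip $H^1$ with the form $[p_1,p_2]=\ip{p_1}{L_+p_2}$, and consider
\begin{align}
\mathcal A=L_-L_+=L_+^2-2\xi^2L_+
\end{align}
on the domain of $|L_+|^{5/2}$.
The first term is self-adjoint for this form.
The second is symmetric, and has relative bound zero because $\xi$ and $\xi'$ are bounded.
The Kato-Rellich theorem, applied to $\mathrm{sgn}(L_+)\mathcal A$ in the norm $\||L_+|^{1/2}p\|$, shows that $\mathcal A$ is self-adjoint.
Its eigenvalue problem is Eq.~(\ref{BdG}), zero is not an eigenvalue, and $[p,\mathcal Ap]=\ip w{L_-w}$ for $w=L_+p$.

Suppose $\nu>0$, so that the form is positive.
By Eq.~(\ref{index}) and the trial function $L_+^{-1}g$, the negative spectrum of $\mathcal A$ is a single simple eigenvalue.
This gives the soliton mode and the last sentence of (I).
To see that $\omega$ is small we use
\begin{align}
\ip w{L_-^0w}\ge-\tfrac12|\ip sw|^2 .
\end{align}
In the variable $\tanh x$, this says that the first non-zero eigenvalue of the Legendre operator is $2$.
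Next, $\ip w{L_-w}<0$ implies $\ip w{L_+w}\lesssim\|w\|^2$, so the Schwarz inequality $\|w\|^4\le\ip w{L_+w}[p,p]$ gives $\|w\|^2\lesssim[p,p]$.
Moreover $|\ip\phi w|^2\lesssim\nu[p,p]$.
Hence $-\ip w{L_-w}\lesssim\ve[p,p]$, that is, $|\omega|^2\lesssim\ve$.

Suppose $\nu<0$, so that the form is non-degenerate with one negative square.
Pontryagin's theorem~\cite{Pontryagin} states that a self-adjoint operator in such a space has an eigenvector with $[p,p]\le0$.
This vector or its complex conjugate is a soliton mode.
It can be normalized as $p=\phi+r$ with $r\perp\phi$, and then $\|r\|^2\le[r,r]\lesssim\Omega^2$.
From
\begin{align}
\omega^2\ip gp=-\lambda_0\big(\nu\ip g\phi+\ip{L_+g}r\big)
\end{align}
we get $|\omega|^2\lesssim\Omega$, so $\omega$ is small in this case as well.

If $\omega^2$ is not real, the quartet exhausts the non-real eigenvalues.
Indeed, in that case $[p,p]=\ip w{L_-w}=0$.
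Let $(p_1,w_1)$ be an independent eigenfunction with $\omega_1^2\notin[0,\infty)$ and $\Imag\omega_1^2\ge0$.
The symmetry of $\mathcal A$ gives $[p,p_1]=\ip w{L_-w_1}=0$.
Equation~(\ref{index}) for $L_+$ forces $[p_1,p_1]>0$, so $\omega_1^2$ is real and negative.
Then $\ip{w_1}{L_-w_1}<0$, which contradicts Eq.~(\ref{index}) for $L_-$.

\section{Reduction of Bogoliubov-de Gennes equations to sound waves}

Write the soliton mode as $p=a\phi+r$ with $r\perp\phi$ and $a\in\{0,1\}$.
We use the small parameters
\begin{align}
\delta=\ve+|\omega|,\qquad \dl=\vl+|\omega|^2\lesssim\delta .
\end{align}
In this section we construct doublets $U_\pm=(X_\pm,Y_\pm)\in H^1(1,\infty)$, which describe the phase and the current at the points $\pm x$.
Their sizes are denoted by
\begin{align}
N^2=\|U_+\|^2+\|U_-\|^2,\qquad S=\max_\pm\sup_{x\ge1}|U_\pm(x)|>0 .
\end{align}
Each doublet will satisfy the wave equation
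\begin{align}\label{wave}
X'=\omega\big(1+V(\pm x)\big)Y+F_1,\quad Y'=-\omega X+F_2,\quad
\|F\|\lesssim|\omega|\delta(\delta N+S).
\end{align}
The boundary conditions will be
\begin{align}
X_+(1)+X_-(1)&=-2a\omega^2+O(\delta S),\label{bX}\\
\omega Y_\pm(1)&=2a(\Omega^2-\omega^2)+O(\dl S),\label{bY}\\
Y_+(1)-Y_-(1)&=O(a\ve|\omega|+|\omega|S),\label{bD}
\end{align}
and the energy will be
\begin{align}\label{energy}
[p,p]=a\nu\|\phi\|^2+\tfrac12\sum_\pm\|X_\pm\|^2+O\big((\delta N+S)(N+S)\big).
\end{align}

We begin near the soliton.
Let $D=a|\omega|^2+\sup|w|$.
Since $a\nu\|\phi\|^2=\ip\phi w$ and $L_+r=w-a\nu\phi$, Eq.~(\ref{rinv}) gives $a|\nu|+|r|+|r'|\lesssim D$.
Then $|w''|\lesssim D$ by Eq.~(\ref{BdG}), and hence $|w'|\lesssim D$.
Because $L_-^01=-s$,
\begin{align}
L_-^0(w+a\omega^2)=a\omega^2(\phi-s)+\omega^2r-Q_-w=O(\dl De^{|x|/4}).
\end{align}
The homogeneous solutions are $\xi_0$ and $x\xi_0-1$, and the kernel for variation of constants is $O(1+|x-y|)$.
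Integrating from $x=0$ we obtain
\begin{align}\label{core}
w=-a\omega^2+A\xi_0+B(x\xi_0-1)+O(\dl De^{|x|/2})
\end{align}
with constants $A$ and $B$, and with the same error for the derivative.
We take the inner product with $s$.
Using $\ip s1=2$, $\ip s{x\xi_0-1}=-1$ and $\ip sw=-2a\Omega^2+O(\vl D)$, we find
\begin{align}\label{B}
B=2a(\Omega^2-\omega^2)+O(\dl D).
\end{align}

Next we consider $x\ge1$.
The left side is treated identically after replacing $\xi(x)$ by $-\xi(-x)$ and reflecting the other functions.
This changes the sign of $A$ and preserves $B$.
Put
\begin{align}
W=\xi w'-\xi'w,\qquad \sigma=(r/\xi)',\qquad j=2\int_x^\infty\xi\phi\,dy ,
\end{align}
and define a preliminary doublet $\hat U=(\hat X,\hat Y)$ by
\begin{align}
\omega\hat Y&=W-a\omega^2j+\tfrac12\omega^2\sigma,\label{Yhat}\\
\hat X&=\frac w\xi+a\omega^2\int_x^\infty\frac j{\xi^2}\,dy+\tfrac12\omega\xi'\hat Y .\label{Xhat}
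\end{align}
The BdG equations can be written as
\begin{align}\label{Weq}
W'=-2\omega^2\xi p,\qquad
2\xi r-\tfrac12\sigma'=\frac{w-a\nu\phi+\xi'\sigma}\xi .
\end{align}
They lead to the exact relations
\begin{align}
\hat Y'&=-\omega\,\frac{w-a\nu\phi+\xi'\sigma}\xi,\label{Yexact}\\
\hat X'&=\omega\Big(\frac1{\xi^2}+\frac{\xi''}2\Big)\hat Y-\frac{\omega^2\sigma}{2\xi^2}+\frac{\omega\xi'}2\hat Y' .\label{Xexact}
\end{align}
Let $\hat N$ be the total $L^2$ norm of $\hat U_\pm$, and let $\hat S=D+\max_\pm\sup|\hat U_\pm|$.
On $x\ge1$ we have $|\xi-1|+|\xi'|\lesssim\ve+e^{-x}$, $|j|\lesssim e^{-x}$ and $|\sigma|\lesssim D$.
The terms linear in $\xi-1$ cancel in
\begin{align}
\xi^{-2}+\tfrac12\xi''=\xi^{-2}+(V+\xi^2-1)\xi=1+V+O(\ve^2+e^{-x}).
\end{align}
We eliminate $w/\xi$ from Eq.~(\ref{Yexact}) by Eq.~(\ref{Xhat}).
Then $\hat U$ satisfies the differential equations in (\ref{wave}) with a residual
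\begin{align}\label{res}
|\hat F|\lesssim|\omega|\big(\hat Se^{-x}+\delta^2|\hat U|+\delta|\sigma|\big).
\end{align}

To bound $\sigma$, we use $r=G\big(w-a\nu\phi+(3s-Q_+)r\big)$ and $\|r\|\le\|w\|$.
The Fourier transform shows that $\|(Gw)'\|+\|2Gw-w\|\lesssim\|w'\|$.
Consequently
\begin{align}
\sum_\pm\|\sigma_\pm\|+\|2r-w\|\lesssim\|w'\|+\ve\|w\|+D .
\end{align}
On the other hand, Eqs.~(\ref{Xhat}) and (\ref{Yhat}) give
\begin{align}\label{wX}
|w-\hat X|\lesssim\delta|\hat U|+\hat Se^{-x},\qquad
\|w'\|\lesssim\delta\hat N+\hat S+|\omega|^2\sum_\pm\|\sigma_\pm\| .
\end{align}
In particular $\|w\|\lesssim\hat N+\hat S$, and we conclude that
\begin{align}\label{sigma}
\sum_\pm\|\sigma_\pm\|+\|2r-w\|\lesssim\delta\hat N+\hat S .
\end{align}
As $[p,p]=a\nu\|\phi\|^2+\ip rw$, Eqs.~(\ref{wX}) and (\ref{sigma}) prove Eq.~(\ref{energy}) for the hatted quantities.

For the boundary values, we insert Eq.~(\ref{core}) and $j(1)=s(1)+O(\vl)$ in Eq.~(\ref{Yhat}).
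The result is $\omega\hat Y_\pm(1)=B+O(\dl D)$, which shows also that $B=O(\delta\hat S)$.
With $\int_x^\infty s\xi_0^{-2}dy=\xi_0^{-1}-1$, Eq.~(\ref{Xhat}) then gives
\begin{align}\label{XA}
\hat X_\pm(1)=-a\omega^2\pm A+O(\delta\hat S).
\end{align}
Integrating the first of Eqs.~(\ref{Weq}) over $[-1,1]$, we get
\begin{align}
\omega\big(\hat Y_+(1)-\hat Y_-(1)\big)=-2a\omega^2\ip\xi\phi+O(|\omega|^2D),
\end{align}
where $\ip\xi\phi=O(\ve)$.
Together with Eq.~(\ref{B}), these relations are Eqs.~(\ref{bX})--(\ref{bD}) for the hatted quantities.

Finally, we split $\hat F$ into a part $F^{\rm c}$ bounded by the first term of Eq.~(\ref{res}) and a part bounded by the other two, and set
\begin{align}
U=\hat U+\int_x^\infty F^{\rm c}dy=\hat U+O(|\omega|\hat Se^{-x}).
\end{align}
This replaces the first term of Eq.~(\ref{res}) by $|\omega|^2\hat Se^{-x}$.
By Eq.~(\ref{sigma}), the new residual satisfies $\|F\|\lesssim|\omega|\delta(\delta\hat N+\hat S)$.
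The changes in Eqs.~(\ref{bX})--(\ref{energy}) are within the stated errors.

It remains to remove the hats from $\hat N$ and $\hat S$.
Equation~(\ref{XA}) gives $a|\omega|^2+|A|\lesssim S+\delta\hat S$.
The same bound holds for $|w|$, by Eq.~(\ref{core}) on $|x|\le1$ and by Eq.~(\ref{Xhat}) elsewhere.
Hence $\hat S\lesssim S+\delta\hat S$, so that $\hat S\lesssim S$ and $\hat N=N+O(|\omega|S)$.
In particular $S>0$, since $w\ne0$.
This proves Eqs.~(\ref{wave})--(\ref{energy}).

\section{Growth rate of soliton mode under bounded potential}

Put $\gamma=\Imag\omega$.
We omit the label $\pm$ in formulas which hold on each side.
The outgoing and incoming amplitudes $\alpha=X-iY$ and $\beta=X+iY$ satisfy
\begin{align}\label{ab}
\alpha'=i\omega\alpha+E_1,\qquad\beta'=-i\omega\beta+E_2,\qquad
\|E\|\lesssim\ve|\omega|N+\|F\| .
\end{align}
When $\gamma>0$, we integrate the first equation from $x=1$ and the second from infinity.
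The Schwarz and Young inequalities give
\begin{align}\label{duh}
|\beta(1)|\lesssim\frac{\|E\|}{\sqrt\gamma},\qquad
\sup|U|+\sqrt\gamma\,\|U\|\lesssim|\alpha(1)|+\frac{\|E\|}{\sqrt\gamma}.
\end{align}

\subsection{Pure imaginary pinning frequency}

Here $\omega=i\gamma$ and $\gamma^2\lesssim\ve$.
Equations~(\ref{wave}) and (\ref{ab}) give $\|E\|/\sqrt\gamma\lesssim\delta(S+\sqrt\gamma N)$.
By Eq.~(\ref{duh}), $S+\sqrt\gamma N\lesssim\max_\pm|\alpha_\pm(1)|\lesssim S$, and
\begin{align}
Y_\pm(1)=iX_\pm(1)+O(\delta S).
\end{align}
Equations~(\ref{bX}) and (\ref{bD}) now bound both the sum and the difference of $X_\pm(1)$, and yield $S\lesssim a\gamma\delta+\delta S$.
Thus $a=1$ and $S\lesssim\gamma\delta$.
Averaging Eq.~(\ref{bY}) over the two sides, we obtain
\begin{align}\label{char}
\omega^2-\Omega^2=\frac i2\omega^3+O(\ve\delta|\omega|).
\end{align}
Since $\omega$ and $\Omega$ lie in the closed first quadrant, $|\omega+\Omega|\ge\max(|\omega|,|\Omega|)$.
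Division by $\omega+\Omega$ gives first $\omega-\Omega=O(\delta^2)$, and then $\omega-\Omega=i\Omega^2/4+O(\ve\delta+\delta^3)$.
As $\delta^2\lesssim\ve$ and $\delta\lesssim\ve+|\Omega|$, this is Eq.~(\ref{law}).

\subsection{Real pinning frequency}

Here $a=1$ and $[p,p]\le0$.
The soliton can supply only a limited energy to the sound field, while Eq.~(\ref{bX}) fixes the amplitude of the field at the core.
The field must therefore decay quickly in space.
If the potential cannot produce this decay, $\gamma$ must be positive.

We first determine the sizes of $N$, $S$ and $\omega-\Omega$.
From $\sup|U|^2\le2\|U\|\|U'\|$ and Eq.~(\ref{wave}) we have $S\lesssim|\omega|^{1/2}N$.
In the same way $|X(1)|^2\lesssim|\omega|N_XN$, where $N_X^2=\sum_\pm\|X_\pm\|^2$.
Integration of $(X^*Y)'$ gives
\begin{align}\label{flux}
X^*(1)Y(1)=\omega\|X\|^2-\omega^*\int_1^\infty(1+V)|Y|^2dx+O(\|F\|N).
\end{align}
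Hence $N^2\lesssim N_X^2+N_X^{1/2}N^{3/2}+\delta N^2$, which implies $N\lesssim N_X$.
Equation~(\ref{energy}) gives $N_X^2\lesssim\Omega^2+(\delta+|\omega|^{1/2})N^2$, and so $N\lesssim\Omega$.

Equation~(\ref{wave}) also gives $(|U|^2)'=O\big((\gamma+\ve|\omega|)|U|^2+|F||U|\big)$.
Therefore $S^2\lesssim(\gamma+\delta^2)\Omega^2$.
By Eq.~(\ref{bY}) we have $|\omega^2-\Omega^2|\lesssim\delta S$, so that
\begin{align}
\gamma\le|\omega-\Omega|\lesssim\delta\sqrt{\gamma+\delta^2}.
\end{align}
This forces $\gamma\lesssim\delta^2$, and we arrive at
\begin{align}\label{sizes0}
|\omega-\Omega|\lesssim\delta^2,\qquad S\lesssim\delta\Omega,\qquad\delta\lesssim\ve+\Omega .
\end{align}

For $\Omega<\ve$ the inequality (\ref{main}) is trivial.
Let $\Omega\ge\ve$.
Then
\begin{align}\label{sizes}
|\omega-\Omega|+S\lesssim\Omega^2,\qquad N\lesssim\Omega,\qquad\|F\|\lesssim\Omega^4 .
\end{align}
The real part of Eq.~(\ref{flux}) gives $\|X\|^2-\|Y\|^2=O(\Omega^3)$.
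Thus Eq.~(\ref{energy}) becomes
\begin{align}\label{krein}
[p,p]=-2\Omega^2+\tfrac14N^2+O(\Omega^3)\le0 .
\end{align}
The imaginary part of Eq.~(\ref{flux}) gives
\begin{align}\label{imflux}
\Imag\big[X^*(1)Y(1)\big]=\gamma\|U\|^2+O(\Omega^5).
\end{align}

We now bound the reflection by the potential.
By Eq.~(\ref{wave}), $(X^2+Y^2)'=2\omega VXY+O(|F||U|)$, and $4XY=i(\alpha^2-\beta^2)$.
Hence
\begin{align}\label{refl0}
|X(1)^2+Y(1)^2|\le\frac{|\omega|}2\Big(\Big|\int V\alpha^2dx\Big|+\Big|\int V\beta^2dx\Big|\Big)+O(\Omega^5).
\end{align}
Multiply $\alpha$ by a constant phase so that $\int V\alpha^2dx\ge0$.
This integral is then at most $\ve\int|\Real\alpha^2|dx$.
The function
\begin{align}
\Phi(\alpha)=|\alpha|^2\int_0^{\arg\alpha}\Big(|\cos2\theta|-\frac2\pi\Big)d\theta
\end{align}
is single-valued and of class $C^1$, with gradient $O(|\alpha|)$.
We have $\alpha'=i\Omega\alpha+\tilde E$ with $\|\tilde E\|\lesssim\Omega^3$, and so
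\begin{align}
\frac d{dx}\Phi(\alpha)=\Omega\Big(|\Real\alpha^2|-\frac2\pi|\alpha|^2\Big)+O(|\alpha||\tilde E|).
\end{align}
Integrating and using Eq.~(\ref{sizes}), we find $\int|\Real\alpha^2|dx=(2/\pi)\|\alpha\|^2+O(\Omega^3)$.
The same argument applies to $\beta$.
Since $|\alpha|^2+|\beta|^2=2|U|^2$, Eq.~(\ref{refl0}) yields
\begin{align}\label{refl}
|X(1)^2+Y(1)^2|\le2\kappa\|U\|^2+O(\Omega^5),\qquad\kappa=\frac{\ve\Omega}\pi .
\end{align}

Any pair of complex numbers $U=(X,Y)$ satisfies
\begin{align}
|U|^4=|X^2+Y^2|^2+4(\Imag X^*Y)^2,\qquad 2|X|^2\le|U|^2+|X^2+Y^2| .
\end{align}
Equations~(\ref{imflux}) and (\ref{refl}) therefore imply
\begin{align}
|X_\pm(1)|^2\le\big(\sqrt{\gamma^2+\kappa^2}+\kappa\big)\|U_\pm\|^2+O(\Omega^5).
\end{align}
We sum over the two sides.
The sum on the left is at least $2\Omega^4-O(\Omega^5)$ by Eq.~(\ref{bX}), and $N^2\le8\Omega^2+O(\Omega^3)$ by Eq.~(\ref{krein}).
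Thus, for an absolute constant $C_1$,
\begin{align}
\sqrt{\gamma^2+\kappa^2}\ge\frac{\Omega^2}4-\kappa-C_1\Omega^3 .
\end{align}
If the right-hand side is negative, then $\kappa>\Omega^2/8$ and Eq.~(\ref{main}) is trivial.
Otherwise, squaring gives $\gamma^2\ge\Omega^4/16-\kappa\Omega^2/2-O(\Omega^5)$, which is Eq.~(\ref{main}).
Since $\Real\omega=\Omega+O(\Omega^2)>0$, a positive $\gamma$ makes $\omega^2$ non-real.
The count at the end of Sect.~2.2 completes the proof of (II).

It remains to prove Eq.~(\ref{law}) for real $\Omega$.
For $\Omega\le4\ve$ it follows from Eq.~(\ref{sizes0}).
For $\Omega>4\ve$, Eq.~(\ref{main}) gives $\gamma\gtrsim\Omega^2$.
Also $\|E\|\lesssim\ve\Omega^2$, because $\Omega^2\lesssim\ve$.
Equation~(\ref{duh}) then shows that $Y_\pm(1)=iX_\pm(1)+O(\ve\Omega)$.
Inserting this in Eqs.~(\ref{bX}) and (\ref{bY}), we recover Eq.~(\ref{char}), and Eq.~(\ref{law}) follows as before.
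This completes the proof of (I).

\section{Dark soliton under particular potentials}

\subsection{Bragg type potential}

To prove (III), fix $c>0$, put $q=c\ve$, and take an odd dark soliton in
\begin{align}\label{bragg}
V(x)=\begin{cases}
-\frac{15}4q^2\,\mathrm{sech}^2x,&|x|<\pi/q,\\[2pt]
\ve\,\mathrm{sgn}\big(\sin2q|x|\big),&|x|\ge\pi/q .
\end{cases}
\end{align}
The shallow well pins the soliton, and the square wave reflects sound of frequency $q$.
In this subsection the constants may depend on $c$.

The odd function $\chi=\xi-\xi_0$ satisfies $(H+3\xi_0\chi+\chi^2)\chi=-V\xi$.
Since $\|V\|_{(-1/4)}\lesssim\ve^2$, Eq.~(\ref{Hinv}) gives $\vl\lesssim\ve^2$.
With $\|s'\|^2=16/15$, Eq.~(\ref{first}) becomes $\Omega^2=q^2+O(\ve^4)$.
Equations~(\ref{sizes}) and (\ref{krein}) hold, because their derivation requires only $\ve\lesssim\Omega$.

The odd part of $p$ is orthogonal to $\phi$ and has non-negative energy.
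So the even part is again a soliton mode with the same $\omega$, and we may assume $U_+=U_-=U$.
Write $\omega=q+q^2d$, where $d$ is bounded and $\Imag d\ge0$.
Equations~(\ref{bX}) and (\ref{bY}) give
\begin{align}
U(1)=-q^2\begin{pmatrix}1\\4d\end{pmatrix}+O(\ve^3).
\end{align}

We remove the fast oscillation by averaging.
With $\theta=qx$, define
\begin{align}
R&=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\\
M&=qV\begin{pmatrix}-\sin\theta\cos\theta&\cos^2\theta\\-\sin^2\theta&\sin\theta\cos\theta\end{pmatrix}
-\frac{\ve q}\pi\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\end{align}
Equation~(\ref{wave}) becomes
\begin{align}
(R^{-1}U)'=(q^2K+M)R^{-1}U+O(\ve^3|U|+|F|),\qquad
K=\begin{pmatrix}-\kappa_0&d\\-d&\kappa_0\end{pmatrix},
\end{align}
where $\kappa_0=1/(\pi c)$.
The matrix $M$ is $O(\ve^2)$.
For $x\ge\pi/q$ it has period $\pi/q$ and mean zero.
Hence $P(x)=\int_1^xM\,dy$ is $O(\ve)$ uniformly in $x$.
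The envelope
\begin{align}
Z(y)=-q^{-2}(1-P)R^{-1}U,\qquad y=q^2(x-1),
\end{align}
therefore satisfies
\begin{align}\label{dirac}
\Big\|\frac{dZ}{dy}-KZ\Big\|\lesssim\ve,\qquad Z(0)=\begin{pmatrix}1\\4d\end{pmatrix}+O(\ve),
\end{align}
where the norm is that of $L^2(0,\infty;dy)$.
Equation~(\ref{krein}) reads
\begin{align}\label{kreinZ}
\frac2{q^2}[p,p]=\|Z\|^2-4+O(\ve)\le0 .
\end{align}

Every sequence $\ve\to0$ has a subsequence along which $d\to d_0$ and $Z$ converges weakly in $H^1$.
The limit $Z_0$ solves Eq.~(\ref{dirac}) without errors, and $\|Z_0\|^2\le4$.
As $K$ is traceless, a square-integrable solution has the form $Z_0=e^{-\lambda y}Z_0(0)$ with $\Real\lambda>0$.
This requires
\begin{align}
\lambda=\kappa_0-4d_0^2,\qquad d_0(4\lambda+4\kappa_0-1)=0 .
\end{align}
There are two possibilities:
\begin{align}
&d_0=0,&&\lambda=\kappa_0,&&\|Z_0\|^2=\frac{\pi c}2,\label{alt1}\\
&d_0^2=\frac{8\kappa_0-1}{16},&&\lambda=\frac14-\kappa_0>0,&&\|Z_0\|^2=\frac{2(1+|8\kappa_0-1|)}{1-4\kappa_0}.\label{alt2}
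\end{align}
For $c>8/\pi$ the squared norm in Eq.~(\ref{alt1}) exceeds $4$, so $d_0=(i/4)\sqrt{1-8/(\pi c)}$.
For $c<8/\pi$ the squared norm in Eq.~(\ref{alt2}) exceeds $4$, so $d_0=0$.
For $c=8/\pi$ the two possibilities coincide.
The limit is thus independent of the subsequence, and Eq.~(\ref{sharp}) is proved.

We next show that $\omega$ is exactly real for $c<8/\pi$.
Since $d\to0$, the components of $Z$ satisfy $Z_1'+\kappa_0Z_1\to0$ and $Z_2'-\kappa_0Z_2\to0$ in $L^2$, with $Z_1(0)\to1$.
Integrating the first relation from zero and the second from infinity, we see that $Z\to(e^{-\kappa_0y},0)$ strongly in $L^2$.
So $\|Z\|^2\to\pi c/2<4$, and Eq.~(\ref{kreinZ}) gives $[p,p]<0$ for small $\ve$.
Because $\omega^2[p,p]=\ip w{L_-w}$ is real and $\omega=q+O(\ve^2)$, the eigenvalue $\omega$ is real and positive.
We may take $p$ and $w$ real.

Finally, consider a fluctuation $f_1+if_2\in H^1$ with real $f_1$ and $f_2$.
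The linearized equations
\begin{align}
\partial_tf_1=L_-f_2,\qquad\partial_tf_2=-L_+f_1
\end{align}
conserve $\ip{f_1}{L_+f_1}+\ip{f_2}{L_-f_2}$.
The plane spanned by $(p,0)$ and $(0,w)$ is invariant, and the motion in it is periodic.
As $\ip pw\ne0$, the conditions $\ip w{f_1}=\ip p{f_2}=0$ define an invariant complement.

On this complement, $f_1$ is $L_+$-orthogonal to the negative direction $p$, and $f_2$ is $L_-$-orthogonal to the negative direction $w$.
By Eq.~(\ref{index}) both terms of the energy are non-negative.
The first is equivalent to $\|f_1\|_{H^1}^2$, since $L_+$ is invertible.
So at fixed $\ve$, the quantities $\|f_1\|_{H^1}$, $\ip{f_2}{L_-f_2}$ and $\|\partial_tf_2\|_{H^{-1}}$ are bounded in time.
With $\|f_2\|^2\le\|f_2\|_{H^1}\|f_2\|_{H^{-1}}$, we obtain $\|f_2\|_{H^1}=O(1+|t|)$.
The density fluctuation stays bounded, and no non-real eigenvalue can exist.
This completes the proof of (III).

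\subsection{Integrable potential}

We prove (IV) by contradiction.
Let $V\in L^1$, and suppose that $\omega$ is real, so that $\Omega^2>0$ and $a=1$.
The function $\chi=\xi-\xi_0$ satisfies
\begin{align}
\chi+G\big[(3\xi_0\chi+\chi^2)\chi\big]=G(3s\chi-V\xi).
\end{align}
The coefficient $3\xi_0\chi+\chi^2$ is $O(\ve)$, so the Neumann series converges in $L^1\cap L^\infty$.
Thus $\chi$ and $Q_\pm$ are integrable.

Equation~(\ref{BdG}) is then a first order system of dimension four whose matrix is a constant plus an integrable function.
The constant matrix has distinct eigenvalues $\lambda_n$, given by $\lambda_n^2=2\pm2\sqrt{1+\omega^2}$.
Levinson's theorem~\cite{Levinson} states that such a system has, at each end, a basis of solutions $e^{\lambda_nx}(e_n+o(1))$, where $e_n$ are the eigenvectors.
Two of the exponents are pure imaginary, and the other two are real with modulus greater than $2$.
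An eigenfunction is consequently $O(e^{-2|x|})$.

We can therefore solve $L_-^0w=\omega^2p-Q_-w$ on each half-line by variation of constants from infinity.
This gives $\|w\|_{(1)}\lesssim\omega^2\|p\|_{(1)}+\ve\|w\|_{(1)}$.
By Eq.~(\ref{rinv}), $\|r\|_{(1)}\lesssim\|w\|_{(1)}$.
Hence both $\|r\|_{(1)}$ and $\|w\|_{(1)}$ are $O(\omega^2)$.
The inner product of the same equation with the null function $x\xi_0-1$ now yields
\begin{align}
0=\ip{x\xi_0-1}{\omega^2p-Q_-w}=-\omega^2\big(1+O(\ve+\omega^2)\big),
\end{align}
which is impossible.
This proves (IV).
For example, the well in Eq.~(\ref{bragg}) without the square wave gives an unstable soliton for every $c$.

\subsection{Oscillating type potentials}

For the optical lattice $V=-\ve\cos kx$ with fixed $k>0$, take the odd soliton at the minimum $x=0$.
Equations~(\ref{first}) and (\ref{law}) give
\begin{align}
\Omega^2=\frac{\pi\ve k^3}{4\sinh(\pi k/2)}+O(\ve^2),\qquad
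\Imag\omega=\frac{\pi\ve k^3}{16\sinh(\pi k/2)}+O(\ve^{3/2}).
\end{align}
More generally, suppose that $\int Vs''dx$ is of exact order $\ve$, as it is at a non-degenerate extremum of the effective potential for a fixed shape.
Then $|\Omega|$ is of order $\sqrt\ve$, and the soliton is unstable by (I) and (II).
For the cubic equation, this answers the stability question for the periodic case left open in Ref.~\cite{PK}.

The second example of Ref.~\cite{TNY} is the even, non-decaying potential
\begin{align}
V=\eta\,\frac{\sin kx}{\tanh x}\Big(1-\frac{k^2}2-3\tanh^2x\Big),
\end{align}
with a small amplitude $\eta>0$ and fixed $k>0$.
It satisfies $V\xi_0=-\eta L_+^0\sin kx$.
Using $s''=4s\xi_0^2-2s^2$ and $L_+^0(s\xi_0)=3s^2\xi_0$, we write Eq.~(\ref{first}) as $\Omega^2=\eta\Lambda(k)+O(\eta^2)$, where
\begin{align}
\Lambda(k)&=-\frac12\int s^2\,\frac{\sin kx}{\xi_0}\Big(3\xi_0^2+1-\frac{k^2}2\Big)dx\nonumber\\
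&=\frac\pi4\Big[(k^2-2)\tanh\frac{\pi k}4-\frac{3k^4}{4\sinh(\pi k/2)}\Big].
\end{align}
The first line is the integral of Ref.~\cite{TNY}.
The second follows from $s^2/\xi_0=2/\sinh2x-s\xi_0$ and the Fourier transforms of $1/\sinh 2x$, $s$ and $s^2$.

The region $\Lambda(k)>0$ is identified in Ref.~\cite{TNY} as $k>k_c=1.73\cdots$, and the leading eigenvalue is real there.
By (I) and (II), at each such $k$ there is in fact a quartet with
\begin{align}
\omega=\sqrt{\eta\Lambda(k)}+\frac i4\eta\Lambda(k)+O(\eta^{3/2}).
\end{align}
For small $\eta$, the soliton is thus dynamically unstable on both sides of $k_c$.

\section{Summary}

We have followed the translational zero mode of a dark soliton under an arbitrary small bounded potential.
Its eigenvalue is $\Omega+i\Omega^2/4$, with an error that is uniform in the shape of the potential.
For real $\Omega$ and in ordinary units, the smallest possible growth rate is asymptotically
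\begin{align}
\Imag\omega=\frac{\hbar\Omega^2}{4\mu}\sqrt{1-\frac{8\sup|V|}{\pi\hbar\Omega}}\,.
\end{align}
Stable pinning is possible up to $\hbar\Omega=(8/\pi)\sup|V|$ and not beyond, to leading order in $\sup|V|/\mu$.
This threshold contains neither the density nor the coupling constant.
Below it the outcome depends on the shape: the Bragg potential gives a stable soliton, while no integrable potential does.

These results concern the linearized cubic GP equation in one dimension with $\Omega\ne0$.
They do not decide the nonlinear stability of the soliton between Bragg mirrors.
Its anomalous mode still has negative energy, and higher harmonics of that mode may radiate outside the gap.

\end{document}
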